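\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\lm}{\bm{\lambda}}
\newcommand{\mug}{\bm{\mu}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
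\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\title{Instability at every Floquet exponent of long two-pulse periodic waves in some Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic traveling waves of quasilinear Korteweg--de Vries equations and Euler--Korteweg systems that carry one bright and one dark pulse per period. For large periods, Courant found an unstable co-periodic eigenvalue under a sign condition on the Boussinesq momenta of the limiting solitons, and showed that an unstable soliton passes its instability on to the periodic wave. We remove all conditions on the solitons and prove that there is an unstable eigenvalue for every Floquet exponent. Its real part is at least a multiple of the square root of the distance to the energy level of the separatrix, and this order is optimal. Under explicit nondegeneracy conditions we also count the unstable eigenvalues for each exponent and give their asymptotics, which are governed by the dispersion relation of a diatomic chain. An example shows that, near a pair of critical solitons, the threshold on the period need not be locally uniform in the speed. The proofs combine a virial identity on a Pontryagin invariant subspace with a finite-dimensional reduction.
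\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the spectrum of long periodic traveling waves in Hamiltonian PDEs of Korteweg--de Vries and Euler--Korteweg type. General accounts of the spectral theory of such waves can be found in \cite{KP13,HK08}.

The profiles of these waves are level curves of a planar Hamiltonian. When the curves approach a figure-eight separatrix from the outside, the period diverges and each period contains a bright and a dark soliton. These are the \emph{two-pulse periodic waves} of Courant \cite{Cou26}, who proved two instability results for large periods. The first relies on the co-periodic criterion of \cite{BMR16} and on expansions of the action as in \cite{BMR20}. It gives a positive co-periodic eigenvalue when the second derivatives of the two Boussinesq momenta have a positive sum. The second, in the line of \cite{Gar97,SS01,YZ19}, shows that an unstable eigenvalue of either soliton persists for all Floquet exponents.

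Three questions remain. First, neither result applies to two spectrally stable solitons for which both second derivatives vanish. For the $L^2$-critical Korteweg--de Vries equation with zero endstate, this is the situation at every speed. Second, when the solitons are stable, only the Floquet exponent zero is reached. Third, the co-periodic criterion counts eigenvalues modulo two, and gives neither their number nor their size.

We prove that, with no condition on the solitons, long two-pulse waves have an unstable eigenvalue for every Floquet exponent, and we bound its real part from below by a quantity of optimal order. If the sum of the second derivatives is not zero, there are exactly two unstable eigenvalues for each nonzero exponent. In the generic case we locate all of them. All our results are spectral, and we do not address nonlinear instability.

The underlying picture is that distant solitons behave as interacting particles, as in the formal theory of Gorshkov and Ostrovsky \cite{GO81}. Here they form a diatomic chain whose two masses are the second derivatives of the momenta. The difficulty is that the small eigenvalues of the chain interact with dispersive waves, and this interaction becomes dominant when a mass vanishes. The closest rigorous work is that of Parker and Sandstede \cite{PS22}. They reduce the co-periodic problem for periodic multi-pulses of higher-order equations, built from a stable soliton with oscillatory tails, to a block matrix that couples these two kinds of modes. For the integrable modified Korteweg--de Vries equation, the instability bands are studied in \cite{CuP25} by means of the Lax pair and of numerical computations.

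Several of our tools are borrowed. Pontryagin's invariant subspace theorem was used to count unstable eigenvalues in \cite{ChP10}. We define the positions of the pulses through a primitive of a negative direction of the energy, as in the Lyapunov functionals of \cite{GSS87,BSS87}. The reality of co-periodic eigenvalues is an instance of a known property of separable Hamiltonian systems, see \cite{LZ22}. Our reduction is a Grushin problem \cite{SZ07}. Finally, the derivative of the integral of a soliton with respect to its speed is known to matter at criticality \cite{PW92,CCP07}, and it does so here too.

Section~\ref{s:frame} contains the setting and the statements. In Section~\ref{s:energy} we decompose the energy, prove a virial identity, and use it to locate the eigenvalues of nonpositive energy. Section~\ref{s:det} treats small eigenvalues through a reduced determinant and completes the proofs. Estimates on profiles are proved in the appendix.

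\section{Framework and main results}\label{s:frame}

\subsection{The equations}

We work in the setting of \cite{BMR20,Cou26}, that is, with
\[
\p_tU=J\,\delta\Hm[U],\qquad J=B\p_x,\qquad U(t,x)\in\R^N,
\]
where $\delta$ is the variational derivative.

\begin{assumption}\label{a1}
Either $N=1$, $U=v$, $B=b$ and $\Hm=\frac12\kappa(v)v_x^2+f(v)$, or $N=2$, $U=(v,u)$, $B=\left(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\right)$ and $\Hm=\frac12\kappa(v)v_x^2+f(v)+\frac12\tau(v)u^2$. Here $b\in\R\setminus\{0\}$, the functions $f,\kappa,\tau$ are smooth on an interval, and $\kappa,\tau>0$.
\end{assumption}

This covers quasilinear Korteweg--de Vries equations and the Euler--Korteweg system in both Eulerian and Lagrangian coordinates. The impulse is $Q(U)=\frac12U\cdot B^{-1}U$. Terms involving $u$ are to be omitted when $N=1$.

\subsection{Two-pulse waves and their solitons}

The profile of a wave $\un U(x-ct)$ solves $\delta(\Hm+cQ)[\un U]+\lm=0$ for some $\lm\in\R^N$. This gives, for some $\mu\in\R$,
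\begin{equation}\label{profile}
\tfrac12\kappa(\un v)\un v_x^2+\w(\un v)=\mu,\qquad \un u=g(\un v),\qquad g(v):=-\frac{cv/b+\lambda_2}{\tau(v)},
\end{equation}
where $\w=-f-\frac{c}{2b}v^2-\lambda v$ if $N=1$ and $\w=-f+\frac12\tau g^2-\lambda_1v$ if $N=2$.

\begin{assumption}\label{a2}
For $(\lm,c)$ in an open set $\Lambda$ there are points $v_\ell^s<v_s<v_r^s$, depending smoothly on $(\lm,c)$, at which $\w$ takes a common value $\mu_s$. Elsewhere on $[v_\ell^s,v_r^s]$ one has $\w<\mu_s$, and
\[
\w'(v_\ell^s)<0<\w'(v_r^s),\qquad \w'(v_s)=0,\qquad \w''(v_s)<0.
\]
\end{assumption}

The level $\mu_s$ carries a dark soliton $U_\ell$ and a bright soliton $U_r$ with a common endstate $U_s$. For small $\ve>0$, the level $\mu=\mu_s+\ve^2$ carries a periodic orbit surrounding both. This is the two-pulse wave $\un U$ with parameters $\mug=(\mu,\lm,c)$. Its period is
\[
X=\frac4\sigma\ln\frac1\ve+O(1),\qquad \sigma:=\sqrt{-\w''(v_s)/\kappa(v_s)}.
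\]
Let $\dd_c$ denote differentiation in $c$ at fixed endstate. The Boussinesq momenta
\[
\mathcal M_i=\int_\R\big(\Hm[U_i]+cQ(U_i)+\lm\cdot U_i+\mu_s\big)\dd x,\qquad i\in\{\ell,r\},
\]
satisfy $\dd_c\mathcal M_i=\int_\R Q(U_i-U_s)\dd x$. We fix a base point $(\lm_s,c_s)\in\Lambda$ and set
\[
\mug_*=(\mu_s(\lm_s,c_s),\lm_s,c_s),\qquad m_i=\dd_c^2\mathcal M_i\ \text{ at }(\lm_s,c_s).
\]
We call $m_i$ the \emph{mass} of the soliton $U_i$, and we say that $U_i$ is \emph{critical} if $m_i=0$.

The linearized operator in the moving frame is
\[
\Al=JA,\qquad A=\operatorname{Hess}(\Hm+cQ)[\un U].
\]
For a Floquet exponent $\xi\in[-\pi,\pi]$ we let it act on functions such that $V(x+X)=\e^{i\xi}V(x)$. For a given wave, its eigenvalues, repeated according to algebraic multiplicity, depend continuously on $\xi$, and their union over $\xi$ is the spectrum on the line \cite{Gar93,KP13}. An eigenvalue is \emph{unstable} if its real part is positive. We write $n(\xi)$ for the number of unstable eigenvalues, counted with multiplicity.

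\subsection{Main results and outline of the proof}

We recall two known results. The first comes from \cite{PW92,Ben10}, and is stated in the present setting in \cite[Theorem 2.3.2]{Cou26}.

\begin{theorem}\label{t:sol}
If $m_i<0$, the linearized operator about $U_i$ has a positive eigenvalue $z_i$.
\end{theorem}

The second is the result that we improve. It is not used in the proofs.

\begin{theorem}[{\cite[Theorem 2.3.3]{Cou26}}]\label{t:cou}
Under Assumptions~\ref{a1} and~\ref{a2}, consider a two-pulse wave with $\mug$ close to $\mug_*$. If $m_\ell+m_r>0$, it has a positive eigenvalue for $\xi=0$. If one of the solitons is spectrally unstable, then $n(\xi)\ge1$ for all $\xi$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{t:main}
Under Assumptions~\ref{a1} and~\ref{a2}, let $(\lm_s,c_s)$ be any point of $\Lambda$. There are $\ve_0,\gamma>0$ such that, for $0<\ve<\ve_0$, the two-pulse wave with parameters $(\mu_s+\ve^2,\lm_s,c_s)$ has the following properties.
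\begin{enumerate}[label=(\roman*)]
\item For every $\xi\in[-\pi,\pi]$ there is an eigenvalue $z$ with
\[
\re z\ge\gamma\ve .
\]
Moreover $n(\xi)\le2$, and for $\xi=0$ the unstable eigenvalues are real.
\item If $m_\ell+m_r\neq0$, then $n(\xi)=2$ for every $\xi\neq0$, while $n(0)=1$ if $m_\ell+m_r>0$ and $n(0)=2$ if $m_\ell+m_r<0$. If $m_\ell+m_r=0$ and $\xi_0>0$, then $n(\xi)=2$ for $|\xi|\ge\xi_0$, once $\ve$ is small enough in terms of $\xi_0$.
\item If $m_\ell m_r(m_\ell+m_r)\ne0$, the unstable eigenvalues are exactly the following: one eigenvalue $z_i+o(1)$ for each soliton with $m_i<0$, and one eigenvalue $\sqrt\sigma\,\ve\,\zeta\,(1+o(1))$ for each positive root $\zeta$, counted with multiplicity, of
\begin{equation}\label{chain}
\Delta(\zeta,\xi):=m_\ell m_r\,\zeta^4-2(m_\ell+m_r)\,\zeta^2+4\sin^2(\xi/2).
\end{equation}
The errors $o(1)$ tend to zero with $\ve$, uniformly in $\xi$.
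\end{enumerate}
\end{theorem}

Next we let $(\lm,c)$ vary together with $\ve$. Points (i) and (ii) below contain Theorem~\ref{t:cou}.

\begin{theorem}\label{t:unif}
Under Assumptions~\ref{a1} and~\ref{a2}, there is $\gamma>0$ such that the following holds for all two-pulse waves with $\mug$ close to $\mug_*$.
\begin{enumerate}[label=(\roman*)]
\item For $\xi=0$ there is a real eigenvalue $z\ge\gamma\ve$.
\item If $(m_\ell,m_r)\ne(0,0)$, or if one of the solitons at $(\lm_s,c_s)$ is spectrally unstable, then $n(\xi)\ge1$ for every $\xi$.
\end{enumerate}
The hypothesis in (ii) cannot be dropped. For $v_t+(v_{xx}+v^3+v^7)_x=0$, there are a base point with $m_\ell=m_r=0$ and a sequence of two-pulse waves with $\mug\to\mug_*$ and $n(\pi)=0$.
\end{theorem}

The order $\ve\asymp\e^{-\sigma X/4}$ in the lower bound is optimal. Indeed, if both masses are positive, Theorem~\ref{t:main}(iii) shows that the largest growth rate on the line is equivalent to
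\[
\ve\sqrt{2\sigma\,(1/m_\ell+1/m_r)} .
\]
For instance, for $v_t+6v^2v_x+v_{xxx}=0$ with $\lambda_s=0$ and $c_s=1$, the two unstable eigenvalues are equivalent to $2\sqrt2\,\ve\cos(\xi/4)$ and $2\sqrt2\,\ve\,|\sin(\xi/4)|$.

For the critical equation $v_t+(v_{xx}+v^5)_x=0$ with $\lambda_s=0$, both masses vanish by scaling and the solitons are spectrally stable \cite{PW92}. Theorem~\ref{t:cou} does not apply there, whereas Theorem~\ref{t:main} gives instability for every exponent. When $m_\ell+m_r=0$, we do not decide whether $n(\xi)$ is $1$ or $2$ for exponents that vanish or tend to zero with $\ve$.

The proof goes as follows. For $\xi\ne0$ the energy has two negative directions, so that $\Al$ has an invariant plane on which the energy is nonpositive. We show that one of the two eigenvalues on this plane has modulus at least of order $\ve$. When both masses are nonnegative, a virial identity confines both eigenvalues to the sector $|\im z|<\re z$, except in one regime: two critical solitons satisfying a further cancellation, with $\xi$ of size at most $\ve$ up to logarithms. In that regime we construct an unstable eigenvalue directly from a reduced determinant. The same determinant yields \eqref{chain}.

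\section{Asymptotic decomposition of the energy}\label{s:energy}

\subsection{Preparation}

Unless we say that $(\lm,c)=(\lm_s,c_s)$, the parameter $\mug$ ranges over a small neighborhood of $\mug_*$, with $\ve>0$. All estimates are uniform in $\mug$ and $\xi$, and $o(1)$ refers to $\mug\to\mug_*$. We write $\tO(r)$ for a quantity bounded by $CX^C|r|$ for some constant $C$. In particular $\tO(\ve)=o(1)$.

Place a maximum of $\un v$ at the origin, and set $x_j=jX/2$ and $d(x)=\min_{j\in\Z}|x-x_j|$. The profile is even about each $x_j$. Let $U_j$ be the soliton with parameters $(\lm,c)$ centered at $x_j$, bright for even $j$ and dark for odd $j$. Let $A_j$ be the Hessian of $\Hm+cQ$ at $U_j$, and let $m_j$ be the mass of $U_j$. Differentiating with the center held fixed, put
\[
s_j=U_j-U_s,\qquad Z_j=\dd_cU_j,\qquad \beta_j=\int_\R Z_j\,\dd x\in\R^N,\qquad \mm=\operatorname{diag}(m_0,m_1).
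\]
Thus $(m_0,m_1)=(m_r,m_\ell)$ at the base point. The next lemma is proved in the appendix.

\begin{lemma}\label{l:prof}
For each fixed integer $n\ge0$ and each fixed $L>0$, the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\e^{-\sigma X/2}\asymp\ve^2$, $\ |\p_x^n(\un U-U_s)|\lesssim\e^{-\sigma d(x)}$ and $|\p_x^n(\un U-U_j)|\lesssim\ve^2\e^{\sigma|x-x_j|}$.
\item $\displaystyle\int_{x_j+L}^{x_{j+1}-L}\frac{\dd x}{\kappa(\un v)\un v_x^2}=\frac{1+o(1)}{\sigma\ve^2}$.
\item The functions $s_j$ and $Z_j$ are even about $x_j$, with
\[
|\p_x^ns_j|\lesssim\e^{-\sigma|x-x_j|},\qquad |\p_x^nZ_j|\lesssim(1+|x-x_j|)\e^{-\sigma|x-x_j|}.
\]
Moreover $A_js_j'=0$, $A_jZ_j=-B^{-1}s_j$ and $m_j=\int_\R B^{-1}s_j\cdot Z_j\,\dd x$.
\item If $m_j=0$, then $\beta_j\ne0$.
\end{enumerate}
\end{lemma}

\paragraph{The energy.}
Let $L^2_\xi$ and $\X_\xi$ be the spaces of functions $V=(V^v,V^u)$ with Floquet exponent $\xi$ that lie locally in $L^2$ and in $H^1\times L^2$, respectively. Norms and the $L^2$ product $\ip\cdot\cdot$ are taken over one period, and scalar products are linear in the first argument. Put $E(V,V')=\ip{AV}{V'}$ and $E(V)=E(V,V)$. With coefficients evaluated along $\un v$,
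\begin{equation}\label{energy}
E(V)=\int\Big(\kappa|V^v_x|^2+q|V^v|^2+\tau|V^u-g'V^v|^2\Big)\dd x,\qquad q=-\w''-\kappa'\un v_{xx}-\tfrac12\kappa''\un v_x^2 .
\end{equation}
The equation $AV=F$ reads
\begin{equation}\label{solveA}
-(\kappa V^v_x)_x+qV^v=F^v+g'F^u,\qquad V^u=g'V^v+F^u/\tau .
\end{equation}
Since $\w''(v_s)<0$, the integrand of \eqref{energy} is uniformly positive definite where $d(x)$ is large. For the same reason the matrix $A_s=\nabla_U^2(\Hm+cQ)(U_s,0)$ is positive definite. Finally $E(\Al V,V')=-E(V,\Al V')$. Hence the generalized eigenspaces of two eigenvalues $z,z'$ are $E$-orthogonal unless $z+\bar z'=0$.

If $(f_j)_{j\in\Z}$ is a family of real, exponentially decaying functions with $f_{j+2}=f_j(\cdot-X)$, we denote by $f\colon\C^2\to L^2_\xi$ the map
\[
fa=\sum_{j\in\Z}a_jf_j,\quad\text{where } a_{j+2}=\e^{i\xi}a_j.\qquad\text{Then}\quad (f^*V)_j=\int_\R f_j\cdot V\,\dd x,\quad j=0,1 .
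\]

\paragraph{Local limits.}
Let $\X^\infty$ be the space of pairs of functions in $(H^1\times L^2)(\R)$. Let $A^\infty$, $\Al^\infty$, $E^\infty$ be the direct sums of the objects attached to the bright and dark solitons of the base point, both centered at $0$. On $\X^\infty$ the operators $\Al^\infty$ and $A^\infty$ have the same kernel. By \eqref{solveA}, eigenfunctions of $\Al^\infty$ lie in all Sobolev spaces.

Consider a sequence of waves with $\mug\to\mug_*$, arbitrary exponents, and functions $W$ bounded in $\X_\xi$. Along a subsequence, the pair $(W(x_0+\cdot),W(x_1+\cdot))$ converges weakly on bounded intervals to some $W^\infty\in\X^\infty$, which we call a \emph{local limit}. The integrand of \eqref{energy} is nonnegative where $d(x)$ is large. So weak lower semicontinuity and Rellich's theorem give
\begin{equation}\label{lsc}
E^\infty(W^\infty)\le\liminf E(W).
\end{equation}

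\paragraph{Test functions.}
For each soliton, the scalar operator in \eqref{solveA} has positive essential spectrum, and its kernel is spanned by a function with exactly one zero. By Sturm's theory, the energy of the soliton has exactly one negative direction. This direction can be chosen even, smooth and compactly supported. It can also be given zero integral, by subtracting $\rho^{-1}\vartheta(x/\rho)$ with $\vartheta$ a suitable even test function and $\rho$ large, since this correction has $H^1$ norm $O(\rho^{-1/2})$. It is then of the form $J\varphi$ with $\varphi\in C_c^\infty$ odd. After a small odd perturbation, $\varphi$ is not orthogonal to the derivative of the soliton.

We make this choice for the two solitons of the base point, then translate and normalize. This gives functions $\phi_j$, odd about $x_j$ and supported in $[x_j-L,x_j+L]$ with $L$ fixed, such that
\[
\int_\R\phi_j\cdot\un U_x\,\dd x=1,\qquad \chi_j:=J\phi_j,\qquad \chi^*A\chi\le-C^{-1},\qquad \phi^*\chi=0 .
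\]
For $V\in\X_\xi$ we define the \emph{displacements} and the \emph{velocities} of the two pulses by
\[
a(V)=\phi^*V,\qquad \alpha(V)=a(\Al V)=-(A\chi)^*V ,
\]
and we set $\X_\xi^+=\{V\in\X_\xi: a(V)=\alpha(V)=0\}$. The maps $a$ and $\alpha$ pass to local limits, and we keep the same letters on $\X^\infty$. As each soliton has only one negative direction,
\begin{equation}\label{posinf}
V\in\X^\infty,\quad \alpha(V)=0,\quad E^\infty(V)\le0\qquad\Longrightarrow\qquad V\in\ker A^\infty=\C s_0'\oplus\C s_1' .
\end{equation}

\begin{lemma}\label{l:coer}
For $R\in\X_\xi^+$ one has $E(R)\gtrsim\|R\|_{\X_\xi}^2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $\mug\to\mug_*$, $\|R\|_{\X_\xi}=1$ and $\limsup E(R)\le0$. By \eqref{lsc}, \eqref{posinf} and $a(R)=0$, its local limits vanish. So $R^v\to0$ in $L^2(\{d\le L'\})$ for each $L'$. But for large $L'$, \eqref{energy} gives $E(R)\ge C^{-1}-C\|R^v\|^2_{L^2(\{d\le L'\})}$, a contradiction.
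\end{proof}

\subsection{Translation modes of the individual pulses}

In our notation, the discrete Laplacian $(Ka)_j=2a_j-a_{j-1}-a_{j+1}$ is the matrix
\[
K=\begin{pmatrix}2&-1-\e^{-i\xi}\\-1-\e^{i\xi}&2\end{pmatrix},\qquad Ke_\pm=\Big(2\mp2\cos\frac\xi2\Big)e_\pm,\qquad e_\pm=\frac1{\sqrt2}\begin{pmatrix}1\\ \pm\e^{i\xi/2}\end{pmatrix}.
\]
Its eigenvalue on $e_+$ is $\asymp\xi^2$, and its eigenvalue on $e_-$ lies in $[2,4]$.

\begin{lemma}\label{l:trans}
There are a number $k=\sigma\ve^2(1+o(1))$ and smooth functions $\Psi^0_j$, odd about $x_j$ and supported in $[x_{j-1}-L,x_{j+1}+L]$, such that $\Psi^0_{j+2}=\Psi^0_j(\cdot-X)$ and
\[
A\Psi^0=k\,\phi K,\qquad \phi^*\Psi^0=I+O(k).
\]
\end{lemma}

\begin{proof}
Let $\theta_j$ be the solution of $A\theta_j=\phi_{j+1}-\phi_j$ that vanishes for $x\le x_j-L$. By \eqref{solveA} and $A\un U_x=0$, the Wronskian $w=\kappa(\un v_x\p_x\theta_j^v-\un v_{xx}\theta_j^v)$ satisfies $w'=\un U_x\cdot(\phi_j-\phi_{j+1})$.

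Between the two supports we thus have $w=1$, that is, $(\theta_j^v/\un v_x)'=1/(\kappa\un v_x^2)$. Let $I_j'$ be the integral in Lemma~\ref{l:prof}(b). We have $\theta_j=O(1)$ on $[x_j-L,x_j+L]$, and $|\un v_x|\asymp1$ at $x_j+L$. Hence $\theta_j-I_j'\un U_x$ has bounded Cauchy data at $x_{j+1}-L$, and is bounded on $[x_{j+1}-L,x_{j+1}+L]$. Beyond this interval $w=0$, so that $\theta_j=I_j\un U_x$ there, with $I_j=I_j'+O(1)$.

Reflecting about $x_j$ and using uniqueness for the ODE, we find $\theta_{j-1}=\theta_j(2x_j-\cdot)+I_j\un U_x$. Therefore $I_{j-1}=I_j$. We call this common value $1/k$. The functions
\[
\Psi_j^0=k(\theta_{j-1}-\theta_j)=\un U_x+k\big(\theta_j(2x_j-\cdot)-\theta_j\big)
\]
have the stated parity and support, and solve $A\Psi_j^0=k(2\phi_j-\phi_{j-1}-\phi_{j+1})$. They equal $\un U_x+O(k)$ on the support of $\phi_j$, and $O(k)$ on the supports of $\phi_{j\pm1}$.
\end{proof}

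The function $\Phi_j^0=B^{-1}\int_{-\infty}^x\Psi_j^0$ is even about $x_j$ and supported in the same interval. With $M=(\phi^*\Psi^0)^{-1}=I+O(k)$, define
\[
\Psi=\Psi^0M,\qquad \Phi=\Phi^0M,\qquad \K=kKM,\qquad \Gamma=\Psi^*\Phi .
\]
Then
\begin{equation}\label{exact}
\phi^*\Psi=I,\qquad A\Psi=\phi\K,\qquad J\Phi=\Psi,\qquad \Phi^*\Psi=\Gamma^*=-\Gamma .
\end{equation}
In particular $\K=\Psi^*A\Psi$ is Hermitian. For $\xi\ne0$, the Hermitian matrix $k^{-1}K^{-1/2}\K K^{-1/2}$ is similar to $M$. Hence, for all $\xi$ by continuity,
\begin{equation}\label{Kcomp}
\ip{\K a}a\asymp\ve^2\ip{Ka}a\gtrsim\ve^2\xi^2|a|^2 .
\end{equation}

We now have $E$-orthogonal decompositions
\begin{equation}\label{split}
\X_\xi=\Ran\Psi\oplus\ker\phi^*,\qquad \ker\phi^*=\Ran\chi\oplus\X_\xi^+ .
\end{equation}
In the second one the projections are uniformly bounded, and $E$ is uniformly definite on each summand. So there is a uniformly bounded operator $G\colon\X_\xi^*\to\ker\phi^*$ such that $E(GF,W)=\ip FW$ for all $W\in\ker\phi^*$. It is self-adjoint on $L^2_\xi$, and \eqref{exact} gives
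\begin{equation}\label{grushin}
AG=I-\phi\Psi^*,\qquad GA=I-\Psi\phi^*,\qquad
\begin{pmatrix}A&\phi\\ \phi^*&0\end{pmatrix}^{-1}=\begin{pmatrix}G&\Psi\\ \Psi^*&-\K\end{pmatrix}.
\end{equation}
Define $\iota\colon\C^N\to L^2_\xi$ by $\iota y=\e^{i\xi x/X}y$, and set
\[
Y=G\Phi,\qquad D=\iota^*G\iota .
\]

\begin{lemma}\label{l:approx}
We have $\Psi=s'+\tO(\ve^2)$ and $Y=-Z+\tO(\ve^2)$ in $\X_\xi$, and $\Phi=B^{-1}s+\tO(\ve^2)$ in $L_\xi^2$. Moreover
\begin{gather*}
\Phi^*Y=-\mm+\tO(\ve^2),\qquad \Gamma=\tO(\ve^2\xi),\qquad D=XA_s^{-1}+O(\sqrt X),\\
\iota^*Ye_\pm=-\tfrac1{\sqrt2}(\beta_0\pm\beta_1)+O(\xi^2)+\tO(\ve^2).
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:prof}, the functions $(A-A_j)s_j'$ and $(A-A_j)Z_j$ are bounded by
\[
C(1+|x-x_j|)\min(\ve^2,\e^{-\sigma|x-x_j|}).
\]
Summing over $j$, we get $As'=\tO(\ve^2)$ and $AZ=-B^{-1}s+\tO(\ve^2)$. Also $\phi^*s'=I+\tO(\ve^2)$ and, by parity, $\phi^*Z=\tO(\ve^2)$. The identity $s'=\Psi\phi^*s'+GAs'$ now gives the estimate on $\Psi$, hence the same estimate on $\Psi^0$.

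Averaging over $\xi$, we deduce that $\Psi_j^0-s_j'$ is $\tO(\ve^2)$ in $L^2$ on every interval of length $X$. We integrate from $x_{j-1}-L$, where $s_j=O(\ve^2)$, and obtain $B\Phi_j^0-s_j=\tO(\ve^2)$ on $[x_{j-1}-L,x_{j+1}+L]$. Together with the decay of $s_j$ outside this interval, this gives the estimate on $\Phi$. The estimate on $Y$ then follows from $Z=\Psi\phi^*Z+GAZ$.

Overlaps between different solitons are $\tO(\e^{-\sigma X/2})=\tO(\ve^2)$. This gives the formula for $\Phi^*Y$, and also $\Psi^{0*}\Phi^0=\tO(\ve^2)$. The latter matrix is a trigonometric polynomial of bounded degree in $\xi$. It vanishes at $\xi=0$, where $\Psi^0$ takes odd values and $\Phi^0$ takes even values. This proves the bound on $\Gamma$. Next,
\[
\iota^*Ze_\pm=\frac1{\sqrt2}\sum_{j=0,1}(\pm1)^j\int_\R\e^{-i\xi(x-x_j)/X}Z_j\,\dd x ,
\]
and the evenness of $Z_j$ gives the formula for $\iota^*Ye_\pm$. Finally $A\iota A_s^{-1}=\iota+O(1)$ in $L^2_\xi$. Applying $G$ yields $G\iota=\iota A_s^{-1}+O(1)$, and $\iota^*\iota=X$.
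\end{proof}

\subsection{A virial identity}

To $a(V)$ and $\alpha(V)$ we add the \emph{impulses} $\Pi(V)=\Phi^*V$. By \eqref{exact}, they obey Newton's law exactly:
\begin{equation}\label{newton}
a(\Al V)=\alpha(V),\qquad \Pi(\Al V)=-\K a(V).
\end{equation}
From \eqref{exact} and \eqref{grushin} we get $\Al\Psi=\chi\K$ and $\Al Y=\Psi-\chi\Gamma$. Hence $\alpha\circ\Psi=0$ and $\alpha\circ Y=I$, while $a\circ Y=0$. Writing $a,\alpha,\Pi$ for the values at $V$, we can therefore decompose
\[
V=\Psi a+Y\alpha+R,\qquad R\in\X_\xi^+,\qquad\text{and set}\quad \nu^2=\ip{\K a}a+\|R\|_{\X_\xi}^2 .
\]
We then have
\begin{align}
\Al V&=\Psi\alpha+\chi(\K a-\Gamma\alpha)+\Al R,\label{AV}\\
\Pi+\Gamma a&=\Phi^*Y\alpha+\Phi^*R,\label{Pi}\\
E(V)&=\ip{\K a}a+E(R)+\ip{\Phi^*Y\alpha}\alpha+2\re\ip{\Phi^*R}\alpha .\label{EV}
\end{align}

\begin{proposition}\label{p:virial}
Let $V\in\X_\xi$ be smooth.
\begin{enumerate}[label=(\alph*)]
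\item $|\K a|\lesssim\ve\nu$, $\ \Gamma a=\tO(\ve\nu)$ and $|\alpha(\Al V)|\lesssim\nu+\tO(\ve^2)|\alpha|$.
\item If $E(V)\le0$, then $\nu+|\Pi|\lesssim|\alpha|$.
\item If $E(V)\le0$ and $\Al V=zV$, with $z\neq0$ and $|\re z|\le|\im z|$, then
\[
C^{-1}\nu^2+\ip{\mm\alpha}\alpha\le\tO(\ve^2)|\alpha|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The first two bounds in (a) follow from \eqref{Kcomp} and Lemma~\ref{l:approx}. For the third, apply $\alpha(\cdot)$ to \eqref{AV} and use $\alpha(\Al R)=(AJA\chi)^*R$.

If $E(V)\le0$, then \eqref{EV} and Lemma~\ref{l:coer} give $\nu^2\lesssim\nu|\alpha|+|\alpha|^2$. With \eqref{Pi}, this proves (b).

For an eigenfunction, \eqref{newton} reads $\alpha=za$ and $z\Pi=-\K a$. Eliminating $\Phi^*R$ between \eqref{Pi} and \eqref{EV}, we obtain the virial identity
\[
E(V)=\Big(1-2\re\frac{\bar z}{z}\Big)\ip{\K a}a+E(R)-\ip{\Phi^*Y\alpha}\alpha+2\re\ip{\Gamma a}\alpha .
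\]
In case (c) we have $\re(\bar z/z)\le0$. The last term is $\tO(\ve)\nu|\alpha|$, so Lemmas~\ref{l:coer} and~\ref{l:approx} and Young's inequality give the claim.
\end{proof}

For later use, note that for an eigenfunction \eqref{AV} becomes
\begin{equation}\label{eqR}
z(Y\alpha+R)=J\big(\phi(\K a-\Gamma\alpha)+AR\big).
\end{equation}

\subsection{Conclusion on the eigenvalues of nonpositive energy}

We use Pontryagin's theorem \cite{Pon44,IKL82} in the following form. \emph{A bounded self-adjoint operator on a Pontryagin space with $n$ negative squares has a nonpositive invariant subspace of dimension $n$ on which all its eigenvalues have nonnegative imaginary part.}

\begin{proposition}\label{p:plane}
For every $\xi$ one has $n(\xi)\le2$. For $\xi\ne0$, subspaces on which $E\le0$ have dimension at most two, and there is a two-dimensional $\Al$-invariant space $\Sp$ of smooth functions on which $E\le0$. The map $\alpha\colon\Sp\to\C^2$ is bijective. The matrix $T$ of $\Al|_\Sp$ in the coordinates $\alpha$ is uniformly bounded, and its eigenvalues $z',z''$ are nonzero and satisfy
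\[
\re z',\ \re z''\ge0,\qquad \max(|z'|,|z''|)\gtrsim\ve .
\]
\end{proposition}

\begin{proof}
If $E(V)\le0$ and $\alpha(V)=0$, then \eqref{EV} gives $R=0$ and $\K a=0$. So $AV=0$, and even $V=0$ if $\xi\ne0$. Thus $\alpha$ is injective on nonpositive subspaces when $\xi\neq0$. For every $\xi$ it is injective on the sum of the unstable generalized eigenspaces, on which $E$ vanishes. This proves both bounds on dimensions.

Let $\xi\ne0$. By \eqref{Kcomp} and \eqref{split}, $(\X_\xi,E)$ is a Pontryagin space with two negative squares, and $A$ is invertible. So is $J$. The operator $iA^{-1}J^{-1}=i\Al^{-1}$ is bounded, injective, smoothing and $E$-self-adjoint. Pontryagin's theorem provides $\Sp$, with $\im(i/z)\ge0$ for $z=z',z''$. The bound on $T$ follows from Proposition~\ref{p:virial}(a) and (b).

On $\Sp$ we have $\Al^2=(z'+z'')\Al-z'z''$. Applying $\Pi$ and using \eqref{newton}, we get
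\[
\K\alpha=(z'+z'')\K a+z'z''\,\Pi .
\]
With $r=\max(|z'|,|z''|)$, Proposition~\ref{p:virial} yields $|\K\alpha|\lesssim(r\ve+r^2)|\alpha|$ for every $\alpha\in\C^2$. The choice $\alpha=e_-$ gives $\ve^2\lesssim r\ve+r^2$.
\end{proof}

\begin{lemma}\label{l:parity}
Let $V$ be an eigenfunction of $\Al$ for $\xi=0$, or of $\Al^\infty$, with nonpositive energy and eigenvalue $z\ne0$. Then $z$ is real.
\end{lemma}

\begin{proof}
The even and odd parts of $V$ are $E$-orthogonal and satisfy $zV_e=\Al V_o$ and $zV_o=\Al V_e$. In particular $AV_o\neq0$. As $\alpha(V_o)=0$ by parity, \eqref{EV} or \eqref{posinf} gives $E(V_o)>0$. Now
\[
zE(V_e)=E(\Al V_o,V_e)=-E(V_o,\Al V_e)=-\bar zE(V_o).
\]
So $E(V)=(1-\bar z/z)E(V_o)$, which is nonpositive only if $\bar z=z$.
\end{proof}

\begin{proposition}\label{p:cop}
For $\xi=0$ the unstable eigenvalues are real, and there is one with $z\gtrsim\ve$.
\end{proposition}

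\begin{proof}
Unstable eigenfunctions have zero energy, so Lemma~\ref{l:parity} gives the first claim. Fix the wave and let $\xi\to0$ in Proposition~\ref{p:plane}. Along a subsequence, the eigenvalue of $T$ of largest modulus converges, and so do its eigenfunctions, normalized by their Cauchy data. The limit is a periodic eigenfunction of nonpositive energy, with $\re z\ge0$ and $|z|\gtrsim\ve$. By Lemma~\ref{l:parity}, $z$ is real.
\end{proof}

The next statement is the persistence result of \cite{Cou26}. We include a short proof of the uniform version that we need.

\begin{proposition}\label{p:sol}
If a soliton of the base point has an unstable eigenvalue $z_*$, then for every $\xi$ the operator $\Al$ has an eigenvalue $z_*+o(1)$. If both solitons have one, this yields two eigenvalues of $\Al$, counted with multiplicity.
\end{proposition}

\begin{proof}
By continuity in $\xi$, it suffices to consider a sequence $\mug\to\mug_*$ with $\xi\neq0$. For $\alpha\in\C^2$, let $V\in\Sp$ have coordinates $\alpha$, and set $W\alpha=V-\Psi a(V)$. Then $\|W\alpha\|_{\X_\xi}\lesssim|\alpha|$, $E(W\alpha)\le0$, and
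\[
\Al W\alpha=\Psi\alpha+WT\alpha-\chi\K a(V).
\]
Along a subsequence $T\to T^\infty$ and $W$ has a local limit $W^\infty$. Writing $s'\alpha=(\alpha_0s_0',\alpha_1s_1')$, we get
\begin{equation}\label{limit}
\Al^\infty W^\infty\alpha=s'\alpha+W^\infty T^\infty\alpha,\qquad E^\infty(W^\infty\alpha)\le0,\qquad \alpha(W^\infty\alpha)=\alpha .
\end{equation}
Let $V_*\in\X^\infty$ be an eigenfunction for $z_*$ carried by the given soliton. It has zero energy. The linear form $l(\alpha)=E^\infty(W^\infty\alpha,V_*)$ satisfies $l\circ T^\infty=-\bar z_*l$. It therefore vanishes, because the spectrum of $T^\infty$ lies in $\re z\ge0$.

Let $\alpha_*=\alpha(V_*)$. By \eqref{posinf}, $V_*-W^\infty\alpha_*\in\ker A^\infty$. Hence $\alpha_*\ne0$, and applying $\alpha\circ\Al^\infty$ gives $T^\infty\alpha_*=z_*\alpha_*$. Since $V_*$ is carried by one soliton, $\alpha_*$ lies on the corresponding coordinate axis. The two solitons thus give independent eigenvectors of $T^\infty$.
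\end{proof}

We now turn to nonnegative masses.

\begin{proposition}\label{p:sector}
Let $(\lm,c)=(\lm_s,c_s)$ and $m_0,m_1\ge0$. There is $C_0$ such that, for small $\ve$ and $\xi\ne0$, both eigenvalues of $T$ satisfy $|\im z|<\re z$, unless
\begin{equation}\label{exc}
m_0=m_1=0,\qquad \beta_0+\beta_1=0\qquad\text{and}\qquad |\xi|\le\ve X^{C_0}.
\end{equation}
\end{proposition}

\begin{proof}
Let $V\in\Sp$ be an eigenfunction with $|\alpha|=1$ and $\re z\le|\im z|$. Proposition~\ref{p:virial} gives
\[
\nu=\tO(\ve),\qquad \ip{\mm\alpha}\alpha=\tO(\ve^2),\qquad |z|=|\alpha(\Al V)|=\tO(\ve).
\]
Since $\alpha=za$, \eqref{Kcomp} yields $\ip{K\alpha}\alpha\lesssim|z|^2\nu^2/\ve^2=\tO(z^2)$. Thus $\xi=\tO(z)=\tO(\ve)$ and, up to a phase, $\alpha=e_++\tO(\ve)$. It follows that $m_0+m_1=\tO(\ve)$.

Next apply $\iota^*$ to \eqref{eqR}. As $\iota^*J=(i\xi/X)B\iota^*$ and $\xi/z=\tO(1)$, we find $\iota^*Y\alpha=\tO(\ve)$. So $\beta_0+\beta_1=\tO(\ve)$ by Lemma~\ref{l:approx}. The quantities $m_0+m_1$ and $\beta_0+\beta_1$ do not depend on $\ve$. For small $\ve$, these bounds therefore force them to vanish.
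\end{proof}

The last proposition of this section is needed only for the exact count.

\begin{proposition}\label{p:mixed}
Let $(\lm,c)=(\lm_s,c_s)$, with one mass negative and the other zero. For small $\ve$ and $\xi\ne0$, both eigenvalues of $T$ satisfy $\re z\gtrsim\ve$.
\end{proposition}

\begin{proof}
Say $m_0<0=m_1$, the other case being symmetric. Suppose that along a sequence $\ve\to0$ there are eigenfunctions $V\in\Sp$ with $|\alpha|=1$ and $\re z=o(\ve)$. We may assume that $z\to z^\infty\in i\R$, that $\alpha\to\alpha^\infty$, and that \eqref{limit} holds.

If $z^\infty\neq0$, then $W^\infty\alpha^\infty+s'\alpha^\infty/z^\infty$ is an eigenfunction of $\Al^\infty$ that contradicts Lemma~\ref{l:parity}. So $z\to0$, and $W^\infty\alpha^\infty=-(\alpha^\infty_0Z_0,\alpha^\infty_1Z_1)$ modulo $\ker A^\infty$. The energy of this pair is $-m_0|\alpha_0^\infty|^2$ and is nonpositive. Hence $\alpha_0\to0$.

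By \eqref{Kcomp}, it follows that $\ve^2/|z|^2\asymp\ip{\K a}a\le\nu^2\lesssim1$. Thus $|z|\gtrsim\ve$, and Proposition~\ref{p:virial}(c) applies. Part (a) of that proposition gives $|z|\lesssim\nu$, whence $\nu^2\gtrsim\ve$. The error in (c) can then be absorbed, and we obtain
\begin{equation}\label{nusmall}
\nu\lesssim|\alpha_0|\to0 .
\end{equation}
Moreover $|\Pi|=|\K a|/|z|\lesssim\ve^2/|z|^2\lesssim\nu^2$. So \eqref{Pi} gives
\[
m_0\alpha_0=\int_\R B^{-1}s_0\cdot R\,\dd x+o(\nu).
\]
In particular $|\alpha_0|\lesssim\nu$, and $Y\alpha=O(\nu)$ in $L^2$ on bounded neighborhoods of $x_0$. Dividing \eqref{eqR} by $\nu$, we see that any local limit of $R/\nu$ at $x_0$ lies in the kernel of $JA_0$. This limit vanishes, because $a(R)=0$. The last integral is therefore $o(\nu)$. So $\alpha_0=o(\nu)$, which contradicts \eqref{nusmall}.
\end{proof}

\section{Asymptotic expansion of a reduced determinant}\label{s:det}

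\subsection{Reduction to a finite-dimensional system}\label{s:red}

Let $P$ be the operator on $L^2_\xi$ that equals $J^{-1}$ on $(\Ran\iota)^\perp$ and $0$ on $\Ran\iota$. It is skew-adjoint, $\|P\|\lesssim X$, and $JP=I-\iota\iota^*/X$. When $|z|X$ is small we can define
\[
G_z=(I-zGP)^{-1}G=G+zGPG+z^2GPGPG+\tO(z^3)
\]
and the analytic matrix of size $N+2$
\[
\mathbf F(z)=\begin{pmatrix}\K-z\Gamma+z^2\Phi^*G_z\Phi& z^2\Phi^*G_z\iota\\ z^2\iota^*G_z\Phi& z^2\iota^*G_z\iota-i\xi zB\end{pmatrix}.
\]

\begin{lemma}\label{l:red}
Let $z\ne0$, and let $(a,y)\in\C^2\times\C^N$ be a nonzero vector with $\mathbf F(z)(a,y)=(r,0)$. Set $W=zG_z(\Phi a+\iota y)$ and $V=\Psi a+W$. Then $V\ne0$ and $(\Al-z)V=\chi r$. In particular, the nonzero roots of $\det\mathbf F$ are eigenvalues.
\end{lemma}

\begin{proof}
By definition, $W=zG(\Phi a+\iota y+PW)$. The second row of the system says that $\iota^*W=i\xi By$, which gives $J(\iota y+PW)=W$. Hence $\Psi^*(\iota y+PW)=-\Phi^*W$, and \eqref{grushin} yields
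\[
\Al V=\chi\K a+z(\Psi a+W)-z\chi(\Gamma a-\Phi^*W)=zV+\chi r .
\]
If $V=0$, then $a=\phi^*V=0$ and $G\iota y=0$. So $\iota y\in\Ran\phi$, and comparing supports gives $y=0$.
\end{proof}

\subsection{The diatomic chain}

\begin{proposition}\label{p:chain}
Assume that $m_\ell+m_r\ne0$, or else restrict to $|\xi|\ge\xi_0$ for some fixed $\xi_0>0$. To the positive roots $\zeta_*$ of $\Delta(\cdot,\xi)$ correspond eigenvalues $\sqrt\sigma\,\ve\,\zeta_*(1+o(1))$ of $\Al$, both being counted with multiplicity.
\end{proposition}

\begin{proof}
Let $z=\sqrt k\,\zeta$ with $\zeta$ bounded and $|\im\zeta|<\re\zeta$. By Lemma~\ref{l:approx}, the Hermitian part of $z\iota^*G_z\iota-i\xi B$ is bounded below by $C^{-1}|z|X$. So the lower right block of $\mathbf F$ has an inverse of size $O(|z|^{-2}X^{-1})$. The off-diagonal blocks are $O(|z|^2)$. The Schur complement is therefore
\[
F(z)=\K-z\Gamma-z^2\mm+O(|z|^2/X).
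\]
Since $\K=kKM$ and $\Gamma=\tO(\ve^2\xi)$, we have $k^{-1}FM^{-1}=K-\zeta^2\mm+o(|\zeta|^2+\xi^2)$. Hence
\begin{equation}\label{detF}
\det(k^{-1}FM^{-1})=\Delta(\zeta,\xi)+o(|\zeta|^2+\xi^2).
\end{equation}

The positive roots of $\Delta$ satisfy $|\xi|\lesssim\zeta_*\lesssim1$. Take a sequence $\mug\to\mug_*$, with exponents and roots such that $\zeta_*\to\zeta_\infty\ge0$. Put $\zeta=\zeta_*\omega$ and divide \eqref{detF} by $\zeta_*^2$. Near $\omega=1$, the result converges uniformly to
\[
m_\ell m_r\zeta_\infty^2(\omega^4-1)-2(m_\ell+m_r)(\omega^2-1).
\]
Under our hypotheses this polynomial is not identically zero. Hurwitz's theorem gives a root of $\det F$ with $\omega\to1$, and this root is an eigenvalue by Lemma~\ref{l:red}.

If $\Delta$ has two positive roots whose ratio tends to $1$, the limit has a double root at $\omega=1$, and we obtain two roots of $\det F$. Suppose that they coincide at $\hat z$. If $F(\hat z)=0$, Lemma~\ref{l:red} gives two independent eigenfunctions. Otherwise some column $a(z)$ of the adjugate of $F(z)$ satisfies $a(\hat z)\ne0$ and $F(z)a(z)=O((z-\hat z)^2)$. Differentiating $(\Al-z)V=\chi F(z)a(z)$ at $\hat z$ then gives a Jordan chain of length two.
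\end{proof}

\subsection{Two critical solitons}

In the regime \eqref{exc}, the polynomial $\Delta$ carries no information. We show that the determinant of $\mathbf F$ then splits, to leading order, into two factors, one of which always has an unstable root.

\begin{proposition}\label{p:crit}
Let $(\lm,c)=(\lm_s,c_s)$ and assume \eqref{exc}. For small $\ve$, the operator $\Al$ has an eigenvalue with $\re z\gtrsim\ve\sqrt X$.
\end{proposition}

\begin{proof}
Write $z=\sqrt k\,\zeta$ and $\xi=\sqrt k\,\eta$. Then $\eta=\tO(1)$, and we consider $\zeta=\tO(1)$. The vector $\beta=(\beta_0-\beta_1)/\sqrt2=\sqrt2\beta_0$ is not zero, by Lemma~\ref{l:prof}(d).

\emph{Step 1: cancellations.} After multiplication by $\e^{-i\xi x/X}$, all our operators act on periodic functions. Then $A$, $\phi$, $\Phi$, $\iota$ and $P$ are Lipschitz in $\xi$, with constants $\tO(1)$. The same holds for $G$, by the resolvent identity applied to the last formula of \eqref{grushin}. At $\xi=0$ the maps $\Phi$ and $\iota$ take even values, $G$ preserves parity, and $P$ reverses it. Hence $Y^*PY$ and $\iota^*GPY$ vanish at $\xi=0$, and they are $\tO(\ve)$ in our regime. With Lemma~\ref{l:approx} and \eqref{exc}, this gives
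\begin{gather*}
\Phi^*G_z\Phi=\tO(\ve^2),\qquad \iota^*G_z\Phi e_+=\tO(\ve^2),\qquad \iota^*G_z\Phi e_-=-\beta+\tO(\ve),\\
e_+^*\Phi^*G_z\iota=\tO(\ve),\qquad e_-^*\Phi^*G_z\iota=-\beta^{\mathrm T}+\tO(\ve),\qquad \iota^*G_z\iota=D+\tO(\ve).
\end{gather*}
In addition $z\Gamma=\tO(\ve^4)$ and $\K e_+=kM^*Ke_+=\tO(\ve^4)$.

Write $\mathbf F$ using the basis $(e_+,e_-)$ of $\C^2$. Divide its first column by $k^2$ and the other columns by $k$. We obtain
\[
\begin{pmatrix}p_1(\zeta)&0&0\\ \tO(1)&4&-\zeta^2\beta^{\mathrm T}\\ \tO(1)&-\zeta^2\beta&\zeta^2D-i\eta\zeta B\end{pmatrix}+\tO(\ve).
\]
Here $p_1$ is obtained by truncating $G_z$ after the term in $z^2$. It is a polynomial of degree at most four with coefficients $\tO(1)$. Therefore
\begin{equation}\label{factor}
k^{-N-3}\det\mathbf F=4\zeta^Np_1(\zeta)p_2(\zeta)+\tO(\ve),\qquad p_2(\zeta)=\det\big(\zeta D-i\eta B-\tfrac14\zeta^3\beta\beta^{\mathrm T}\big).
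\end{equation}

\emph{Step 2: the leading coefficient of $p_1$.} The coefficient of $\zeta^4$ is $-\ip{GPYe_+}{PYe_+}=-E(V)$, where $V=GPYe_+$. Up to an error $\tO(\ve)$, it can be computed at $\xi=0$. There $V$ is odd and lies in $\ker\phi^*$, so $V\in\X_0^+$. By \eqref{grushin},
\[
\Al V=(I+\chi\Phi^*)JPYe_+=Ye_++\tO(\ve^2),
\]
because $\iota^*Ye_+$ and $\Phi^*Y$ are $\tO(\ve^2)$. Thus $|\alpha(\Al V)|\to1$. Proposition~\ref{p:virial}(a) and Lemma~\ref{l:coer} then give $E(V)\gtrsim1$.

\emph{Step 3: an unstable root of $p_2$.} The matrix $D$ is Hermitian and $D\asymp X$. So $p_2$ has degree $N+2$, and its leading coefficient has modulus $\frac14(\det D)\,\beta^{\mathrm T}D^{-1}\beta\gtrsim1$. In particular its roots are $\tO(1)$. For nonreal $\omega$, the equation $p_2(i\omega)=0$ is equivalent to
\[
\rho(\omega):=\frac4{\omega^3}+\beta^{\mathrm T}(\omega D-\eta B)^{-1}\beta=\frac4{\omega^3}+\sum_n\frac{c_n}{\omega-\omega_n}=0 .
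\]
The sum is obtained by diagonalizing $\eta D^{-1/2}BD^{-1/2}$. The $\omega_n$ are real, $c_n>0$, and $\sum c_n=\beta^{\mathrm T}D^{-1}\beta\asymp1/X$.

Let $n_0$ be the number of distinct poles of $\rho$. One is triple, the others are simple, and $\rho$ has a simple zero at infinity. So $\rho$ has $n_0+1$ finite zeros. On the real axis $\rho'<0$, so exactly $n_0-1$ of these zeros are real, counting multiplicity. Hence there is a pair of zeros $\omega,\bar\omega$ with $\im\omega>0$.

At $\omega$ the sum has negative imaginary part. So $\im\omega^{-3}>0$, that is, $\pi/3<\arg\omega<2\pi/3$. The inequality $4|\omega|^{-3}\le\sum c_n/\im\omega$ then gives $\im\omega\gtrsim\sqrt X$. Thus $\zeta_0=i\bar\omega$ is a root of $p_2$ with $\re\zeta_0\gtrsim\sqrt X$.

\emph{Step 4: conclusion.} The polynomial $4\zeta^Np_1p_2$ has degree at most $10$, and its leading coefficient is bounded away from zero. Some circle centered at $\zeta_0$, of radius at most $1$, stays at distance at least $1/30$ from all its roots. On this circle the polynomial is bounded below independently of $\ve$. By \eqref{factor} and Rouch\'e's theorem, $\det\mathbf F$ has a root with $|\zeta-\zeta_0|\le1$. This root is an eigenvalue by Lemma~\ref{l:red}.
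\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) Propositions~\ref{p:plane} and~\ref{p:cop} give the bound $n(\xi)\le2$ and the case $\xi=0$. Let $\xi\ne0$. If a mass is negative, we use Theorem~\ref{t:sol} and Proposition~\ref{p:sol}. If \eqref{exc} holds, we use Proposition~\ref{p:crit}. In all other cases, the eigenvalue of $T$ of largest modulus satisfies $\re z\ge|z|/\sqrt2\gtrsim\ve$, by Propositions~\ref{p:plane} and~\ref{p:sector}.

(ii) Let $\xi\ne0$, with $|\xi|\ge\xi_0$ if $m_\ell+m_r=0$. It suffices to find two unstable eigenvalues. They are given by Proposition~\ref{p:sector} if both masses are nonnegative, by Proposition~\ref{p:sol} if both are negative, and by Proposition~\ref{p:mixed} if one is negative and the other is zero. If $m_\ell m_r<0$, then $\Delta$ has one positive root, and Propositions~\ref{p:sol} and~\ref{p:chain} give one eigenvalue each.

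Suppose that $m_\ell+m_r<0$. For a fixed wave, the two eigenvalues just found stay in a compact subset of $\{\re z>0\}$ as $\xi\to0$. So $n(0)=2$. Suppose instead that $m_\ell+m_r>0$. Then $\Delta$ has a positive root that tends to zero with $\xi$, and so does the corresponding unstable eigenvalue. If $n(0)$ were $2$, we would get $n(\xi)\ge3$ for small $\xi\ne0$. So $n(0)=1$.

(iii) Propositions~\ref{p:sol} and~\ref{p:chain} produce the listed eigenvalues. For $\xi\ne0$, the polynomial $\Delta$ has as many positive roots as there are positive masses. For $\xi=0$, it has one positive root if $(m_\ell+m_r)/(m_\ell m_r)>0$, and none otherwise. In each case the list has $n(\xi)$ elements by (ii), so it is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
Point (i) is Proposition~\ref{p:cop}. In (ii), if a soliton is unstable we apply Proposition~\ref{p:sol}. Otherwise the masses are nonnegative by Theorem~\ref{t:sol}, and their sum is positive. Then $\Delta(\cdot,\xi)$ has a positive root for each $\xi\ne0$, and Proposition~\ref{p:chain} applies. The exponent $\xi=0$ is covered by (i).

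We turn to the example, for which $b=\kappa=1$ and $f=-v^4/4-v^8/8$. For $\lambda=0$ and $c>0$ the solitons are $\pm S$, where $S_x^2=S^2(c-S^2/2-S^6/4)$, and Assumption~\ref{a2} holds near each such point. The amplitude $S_{\max}$ satisfies $S_{\max}^2\le\min(2c,(4c)^{1/3})$, and $S_x^2\ge cS^2(1-S^2/S_{\max}^2)$. Hence $\int S^2\le2S_{\max}^2/\sqrt c$, which tends to zero both as $c\to0$ and as $c\to\infty$. The common mass $m(c)=\frac12\frac{\dd}{\dd c}\int S^2$ therefore takes both signs. Let $c_s>0$ be a boundary point of $\{m<0\}$, so that $m(c_s)=0$. We take
\[
c\to c_s\quad\text{with}\quad m(c)=-\delta<0,\qquad \ve=\delta^2,\qquad \xi=\pi .
\]
Note that $X=O(|\ln\delta|)$.

At $\xi=\pi$ the operator $J$ is invertible. On the period $[-X/4,3X/4]$ its inverse has kernel $\frac12\operatorname{sign}(x-x')$. We can thus repeat Subsection~\ref{s:red} with $P=J^{-1}$ and without the unknown $y$. Every nonzero vector $a$ in the kernel of
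\[
F(z)=\K-z\Gamma+z^2\Phi^*G_z\Phi
\]
gives an eigenfunction $V=\Psi a+W$, where $\alpha=za$ and $W=G_z\Phi\alpha=G(\Phi\alpha+zPW)$.

Let $z=i\delta\omega$, with $\omega$ in a compact subset of $\R\setminus\{0\}$. Then $F(z)$ is Hermitian, and Lemma~\ref{l:approx} gives
\[
\frac{F(z)}{\delta z^2}=I+\omega\mathcal N+\tO(\delta),\qquad \mathcal N:=iY^*PY=\frac{i\beta_0\beta_1}2\begin{pmatrix}0&-1\\1&0\end{pmatrix}+o(1).
\]
By Lemma~\ref{l:prof}(d), $|\beta_0\beta_1|/2$ tends to some $\varrho>0$. The lowest eigenvalue of $F/(\delta z^2)$ is then $1-\varrho|\omega|+o(1)$. So $F$ is singular at two real values $\omega=\pm1/\varrho+o(1)$.

Normalize the corresponding eigenfunctions by $|\alpha|=1$. Then $W=Y\alpha+\tO(\delta)$ and $\omega\ip{\mathcal N\alpha}\alpha=-1+\tO(\delta)$. Moreover $\ip{\K a}a$ and $\Phi^*W=-(\K-z\Gamma)a/z$ are $\tO(\delta^2)$. Consequently
\[
E(V)=\ip{\K a}a+\ip\alpha{\Phi^*W}+z\ip{PW}W=-\delta+\tO(\delta^2)<0 .
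\]
These two eigenfunctions belong to distinct imaginary eigenvalues, so they are $E$-orthogonal. An unstable eigenfunction would have zero energy and be $E$-orthogonal to both. The three would span a nonpositive subspace of dimension three, which Proposition~\ref{p:plane} excludes. Hence $n(\pi)=0$.
\end{proof}

\appendix
\section{Asymptotic behavior of the profiles}

We prove Lemma~\ref{l:prof}. Throughout, $h=v-v_s$.

\paragraph{Proof of (a) and (b).}
For small $|h|$, equation \eqref{profile} reads
\begin{equation}\label{neck}
v_x^2=(1+O(h))\big(2\ve^2/\kappa(v_s)+\sigma^2h^2\big).
\end{equation}
Integrating, we find that a small value $h$ is reached at distance $\sigma^{-1}\ln\frac1{\ve+|h|}+O(1)$ from the center of its pulse. This gives $\e^{-\sigma X/4}\asymp\ve$ and the bound on $\un U-U_s$. Derivatives are bounded by means of the profile equation. With $\ve=0$, the same computation gives the bounds on $s_j$, and shows that $|v_x|\asymp\e^{-\sigma|x-x_j|}$ along the soliton for $|x-x_j|\ge1$.

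The difference between the vectors $(v,v_x)$ of $\un U$ and of $U_j$ is $O(\ve^2)$ at $x_j$, by the implicit function theorem. For $|x-x_j|\le X/4$ it solves a linear system whose matrix is, up to $O(\e^{-\sigma|x-x_j|})$, a constant matrix with eigenvalues $\pm\sigma$. Gr\"onwall's lemma gives the bound $\ve^2\e^{\sigma|x-x_j|}$ there. For $|x-x_j|\ge X/4$, each of $\un U-U_s$ and $s_j$ already satisfies this bound. This proves (a).

By \eqref{neck}, the integral in (b) equals
\[
\int\frac{\dd h}{\kappa|v_x|^3}=\frac1{\kappa(v_s)}\int_\R\frac{\dd h}{(2\ve^2/\kappa(v_s)+\sigma^2h^2)^{3/2}}+O(\ve^{-1})=\frac1{\sigma\ve^2}+O(\ve^{-1}).
\]

\paragraph{Proof of (c).}
We center the soliton at $0$ and drop the index $j$. At fixed endstate, $\dd_c\lm=-B^{-1}U_s$ and $\dd_c\mu_s=Q(U_s)$. Differentiating the profile equation in $x$ and in $c$ gives the equations for $s'$ and $Z$. Differentiating $\dd_c\mathcal M=\int Q(s)$ gives the formula for the mass. Differentiating \eqref{profile} in $c$ gives
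\begin{equation}\label{wron}
\Big(\frac{Z^v}{v_x}\Big)_x=\frac{Q(s)}{\kappa v_x^2}\quad(x\ne0),\qquad Z^u=g'Z^v-\frac h{b\tau}.
\end{equation}
The right-hand side of the first equation is bounded for $|x|\ge1$. This gives the decay of $Z$, and that of its derivatives follows from the equations.

\paragraph{Proof of (d).}
Let $h_0=h(0)$, so that $h(h_0-h)>0$ for $x\ne0$. Let $\psi$ be a smooth function of $v$ that vanishes at $v_s$ and at $v(0)$. We integrate by parts on each half-line, using \eqref{wron}. The boundary terms vanish, and we find
\[
\int_\R\psi'(v)Z^v\,\dd x=-\int_\R\frac{\psi(v)Q(s)}{\kappa v_x^2}\,\dd x .
\]
If $N=1$, the choice $\psi=h(h_0-h)$ gives
\[
h_0\int_\R Z\,\dd x-2bm=-\frac1{2b}\int_\R h(h_0-h)\frac{h^2}{\kappa v_x^2}\,\dd x\ne0 .
\]
If $N=2$, then $s^u=g(v)-g(v_s)$, $Q(s)=hs^u/b$ and $bm=\int(s^uZ^v+hZ^u)$. The choice $\psi=(g(v)-g(v_s))(h_0-h)$, combined with the second equation of \eqref{wron}, gives
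\[
h_0\int_\R Z^u\,\dd x-bm=-\frac1b\int_\R h(h_0-h)\Big(\frac{(s^u)^2}{\kappa v_x^2}+\frac1\tau\Big)\dd x\ne0 .
\]
In both cases $m$ and $\int Z$ cannot both vanish. \qed

\begin{thebibliography}{BMR20}

\bibitem[Ben10]{Ben10} S.~Benzoni-Gavage. Spectral transverse instability of solitary waves in Korteweg fluids. \emph{J. Math. Anal. Appl.}, 361:338--357, 2010.

\bibitem[BMR16]{BMR16} S.~Benzoni-Gavage, C.~Mietka, and L.~M. Rodrigues. Co-periodic stability of periodic waves in some Hamiltonian PDEs. \emph{Nonlinearity}, 29:3241--3308, 2016.

\bibitem[BMR20]{BMR20} S.~Benzoni-Gavage, C.~Mietka, and L.~M. Rodrigues. Stability of periodic waves in Hamiltonian PDEs of either long wavelength or small amplitude. \emph{Indiana Univ. Math. J.}, 69:545--619, 2020.

\bibitem[BSS87]{BSS87} J.~L. Bona, P.~E. Souganidis, and W.~A. Strauss. Stability and instability of solitary waves of Korteweg--de Vries type. \emph{Proc. Roy. Soc. London Ser. A}, 411:395--412, 1987.

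\bibitem[ChP10]{ChP10} M.~Chugunova and D.~Pelinovsky. Count of eigenvalues in the generalized eigenvalue problem. \emph{J. Math. Phys.}, 51:052901, 2010.

\bibitem[CCP07]{CCP07} A.~Comech, S.~Cuccagna, and D.~E. Pelinovsky. Nonlinear instability of a critical traveling wave in the generalized Korteweg--de Vries equation. \emph{SIAM J. Math. Anal.}, 39:1--33, 2007.

\bibitem[Cou26]{Cou26} T.~Courant. Instability of two-pulse periodic waves with long wavelength in some Hamiltonian PDEs. arXiv:2602.17317, 2026.

\bibitem[CuP25]{CuP25} S.~Cui and D.~E. Pelinovsky. Instability bands for periodic travelling waves in the modified Korteweg--de Vries equation. \emph{Proc. A}, 481:20240993, 2025.

\bibitem[Gar93]{Gar93} R.~A. Gardner. On the structure of the spectra of periodic travelling waves. \emph{J. Math. Pures Appl.}, 72:415--439, 1993.

\bibitem[Gar97]{Gar97} R.~A. Gardner. Spectral analysis of long wavelength periodic waves and applications. \emph{J. Reine Angew. Math.}, 491:149--182, 1997.

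\bibitem[GO81]{GO81} K.~A. Gorshkov and L.~A. Ostrovsky. Interactions of solitons in nonintegrable systems: direct perturbation method and applications. \emph{Physica D}, 3:428--438, 1981.

\bibitem[GSS87]{GSS87} M.~Grillakis, J.~Shatah, and W.~Strauss. Stability theory of solitary waves in the presence of symmetry. I. \emph{J. Funct. Anal.}, 74:160--197, 1987.

\bibitem[HK08]{HK08} M.~Haragus and T.~Kapitula. On the spectra of periodic waves for infinite-dimensional Hamiltonian systems. \emph{Physica D}, 237:2649--2671, 2008.

\bibitem[IKL82]{IKL82} I.~S. Iohvidov, M.~G. Krein, and H.~Langer. \emph{Introduction to the Spectral Theory of Operators in Spaces with an Indefinite Metric}. Akademie-Verlag, Berlin, 1982.

\bibitem[KP13]{KP13} T.~Kapitula and K.~Promislow. \emph{Spectral and Dynamical Stability of Nonlinear Waves}. Springer, New York, 2013.

\bibitem[LZ22]{LZ22} Z.~Lin and C.~Zeng. Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars. \emph{Comm. Pure Appl. Math.}, 75:2511--2572, 2022.

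\bibitem[PS22]{PS22} R.~Parker and B.~Sandstede. Periodic multi-pulses and spectral stability in Hamiltonian PDEs with symmetry. \emph{J. Differential Equations}, 334:368--450, 2022. arXiv:2010.05728.

\bibitem[PW92]{PW92} R.~L. Pego and M.~I. Weinstein. Eigenvalues, and instabilities of solitary waves. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 340:47--94, 1992.

\bibitem[Pon44]{Pon44} L.~S. Pontryagin. Hermitian operators in spaces with indefinite metric. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 8:243--280, 1944.

\bibitem[SS01]{SS01} B.~Sandstede and A.~Scheel. On the stability of periodic travelling waves with large spatial period. \emph{J. Differential Equations}, 172:134--188, 2001.

\bibitem[SZ07]{SZ07} J.~Sj\"ostrand and M.~Zworski. Elementary linear algebra for advanced spectral problems. \emph{Ann. Inst. Fourier}, 57:2095--2141, 2007.

\bibitem[YZ19]{YZ19} Z.~Yang and K.~Zumbrun. Convergence as period goes to infinity of spectra of periodic traveling waves toward essential spectra of a homoclinic limit. \emph{J. Math. Pures Appl.}, 132:27--40, 2019.

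\end{thebibliography}

\end{document}
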